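\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\cpbar}{\overline{\mathbf{CP}}^2}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\til}{\widetilde}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Inj}{Inj}

\title[The exact range of rank stabilization]{Instantons on $S^4$ and $\cpbar$, the exact range of rank stabilization, and the Atiyah--Jones map}
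\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bryan and Sanders showed that the moduli space of based $G_n$-instantons of charge $k$ on $S^4$ or $\cpbar$ becomes a classifying space as $n\to\infty$. We find the exact range in which this holds at finite rank. For $G_n=SU(n)$, $Sp(n/2)$, $SO(n)$ the classifying map is respectively $(2n-3)$-, $(2n-1)$-, $(n-4)$-connected, whatever the charge. For $SU(n)$ on $S^4$ we also identify the error: the natural map from the homotopy fiber to $\Omega^4(SU/SU(n))$ is exactly $(2n+4k-4)$-connected. This holds for all $k$ if and only if $n\ge4$, and it computes the relative homotopy groups of the Atiyah--Jones map through dimension $2n+4k-4$.
\end{abstract}

\maketitle

\section{Introduction}

Write $\M_k^{G_n}(X)$ for the moduli space of based instantons of charge $k$ on $X=S^4$ or $\cpbar$, with group $G_n=SU(n)$, $Sp(n/2)$ or $SO(n)$. Its topology is known in two limits. As $k\to\infty$ it becomes the space of all connections modulo based gauge equivalence, by a theorem of Taubes \cite{Ta}. As $n\to\infty$ it becomes a classifying space: it is the quotient of a variety $A_k^{G_n}(X)$ of matrices by a free action of a group $\mathrm{Aut}$ independent of $n$, and Bryan and Sanders \cite{BS} proved that $\lim_nA_k^{G_n}(X)$ is contractible.

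In this paper both $n$ and $k$ are finite. We show that the connectivity of $\M_k^{G_n}(X)\to B\mathrm{Aut}$ is exactly
\begin{equation}\label{eq:delta}
\delta=\begin{cases}
2n-3&\text{for }SU(n),\\
2n-1&\text{for }Sp(n/2),\\
n-4&\text{for }SO(n).
\end{cases}
\end{equation}
Our main result goes past this dimension. For $n\ge4$, a natural map
\begin{equation}\label{eq:main}
A_k^{SU(n)}(S^4)\longrightarrow\Omega^4(SU/SU(n))
\end{equation}
has connectivity exactly $2n+4k-4$. The rank and the charge thus contribute additively to a single range.

The limit $n\to\infty$ on $S^4$ is due to Kirwan \cite{Kir}, Sanders \cite{Sa} and Norbury--Sanders \cite{NS}, and on $\cpbar$ to Bryan and Sanders \cite{BS0,BS}. Santos \cite{San} studied connected sums of copies of $\cpbar$. The proof in \cite{BS} contracts $A_k^{G_n}$ inside $A_k^{G_{n+2k}}$, which gives no range at fixed rank. The Atiyah--Jones conjecture \cite{AJ}, proved on $S^4$ in \cite{BHMM,Kir,Ti}, gives a range for Taubes' theorem. That range must end near dimension $2k$, and (\ref{eq:main}) describes what happens from there up to dimension $2n+4k-4$. We know of no earlier determination of either of our two ranges.

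The proof of (\ref{eq:delta}) is by general position. It uses the linearity of the integrability equation in half of its variables, as in the work of Crawley-Boevey \cite{CB} and Choy \cite{Ch} on moment maps. For (\ref{eq:main}) we encode integrability and non-degeneracy in one convex cone of quadratic functions, and filter the cone by the index of inertia. This filtration is Agrachev's (see \cite{AL}). The description of the loop space that we compare it with follows Vassiliev \cite{Va} and Mostovoy \cite{Mos}. The comparison has error terms starting near dimension $2k$, and the main point is that they cancel. They do so because two matrices whose commutator has rank one share an eigenvector, which is the algebraic form of the absence of $U(1)$-instantons.

Section \ref{sec:main} states the theorems and gives the application to the Atiyah--Jones map. Section \ref{sec:counts} contains dimension counts, and the remaining sections contain the proofs. An appendix treats $n=2$ and $3$.

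\section{The main results and the Atiyah--Jones map}\label{sec:main}

\subsection{Statement of the theorems}

Throughout, $k\ge1$ and $n\ge2$. For $SO(n)$ we assume that $n\ge5$ and that $k$ is even. A map is \emph{$d$-connected} if it is bijective on $\pi_i$ for $i<d$ and onto for $i=d$. We write $f^*$ for a transpose and $f^\dagger$ for a Hermitian adjoint.

We recall the construction of \cite{Do,King,BS}. Let $U,W$ be complex vector spaces of dimension $k$. An $SU(n)$ configuration on $\cpbar$ consists of maps
$$a_1,a_2:U\to W,\qquad x:W\to U,\qquad b:\C^n\to W,\qquad c:U\to\C^n.$$
It is \emph{integrable} if
\begin{equation}\label{eq:int}
a_1xa_2-a_2xa_1+bc=0.
\end{equation}
Put $\epsilon=1$ for $Sp$ and $\epsilon=-1$ for $SO$. For these groups one takes $U=W^*$, $a_i^*=\epsilon a_i$, $x^*=\epsilon x$, and respectively $b=-c^*J$ or $b=c^*$, with $J$ the standard symplectic form. Configurations on $S^4$ are those in which $x$ is a fixed isomorphism, which we use to identify $U$ with $W$.

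On $S^4$ a configuration is \emph{non-degenerate} if, for all $z\in\C^2$, the maps
\begin{equation}\label{eq:monad}
\alpha(z)=\begin{pmatrix}a_1-z_1\\a_2-z_2\\c\end{pmatrix},\qquad
\beta(z)=\begin{pmatrix}z_2-a_2&a_1-z_1&b\end{pmatrix}
\end{equation}
are injective and surjective respectively. There is a similar condition on $\cpbar$, of which we need only the following consequence (see \cite[\S2]{BS0}):
\begin{itemize}
\item[($*$)] in a degenerate configuration, $xa_1$ has an eigenvector in $\Ker c$ or $(a_1x)^*$ has an eigenvector in $\Ker b^*$.
\end{itemize}
For $Sp$ and $SO$ the two alternatives coincide.

The non-degenerate integrable configurations form a nonsingular variety $A_k^{G_n}(X)$. It is a principal bundle over $\M_k^{G_n}(X)$, whose group $\mathrm{Aut}$ is the complexification of the group in this table:
$$\begin{array}{c|ccc}
&SU&Sp&SO\\\hline
S^4&U(k)&O(k)&Sp(k/2)\\
\cpbar&U(k)\times U(k)&U(k)&U(k)
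\end{array}$$
The inclusion $A_k^{G_n}(S^4)\subset A_k^{G_n}(\cpbar)$ covers pull-back by the degree one map $\cpbar\to S^4$, and $\lim_nA_k^{G_n}(X)$ is contractible \cite[Theorems 2.1--2.3]{BS}.

Let $\B_k^{G_n}(X)\simeq\operatorname{Map}_k(X,BG_n)$ be the space of connections modulo based gauge equivalence. A superscript $G$ denotes the limit over $n$. The homotopy fiber of $\M_k^{G_n}\to\M_k^G\simeq B\mathrm{Aut}$ is $A_k^{G_n}$. The homotopy fiber $F(X)$ of $\B_k^{G_n}\to\B_k^G$ is the space of based sections of a bundle over $X$ with fiber $G/G_n$, so $F(S^4)\simeq\Omega^4(G/G_n)$. The inclusions $\M\subset\B$ induce
$$\varphi:A_k^{G_n}(X)\to F(X).$$
The first nonzero homotopy group of $G/G_n$ is $\pi_{\delta+4}$. Hence
\begin{equation}\label{eq:bottom}
\pi_\delta F(X)=H^4(X;\pi_{\delta+4}(G/G_n)).
\end{equation}
This is $\Z/2$ for $SO(n)$ with $n$ odd, and $\Z$ otherwise.

\begin{thm}[Exact range of rank stabilization]\label{thm:A}
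In all six cases and for every charge, $A_k^{G_n}(X)$ is $(\delta-1)$-connected and $\varphi$ is onto on $\pi_\delta$. Hence $\M_k^{G_n}(X)\to B\mathrm{Aut}$ is $\delta$-connected and not $(\delta+1)$-connected.
\end{thm}

\begin{thm}[Approximation of the fiber]\label{thm:B}
Let $D=2n+4k-4$. For all $n\ge4$ and $k\ge1$, the map
$$\varphi:A_k^{SU(n)}(S^4)\to\Omega^4(SU/SU(n))$$
is $D$-connected and not $(D+1)$-connected. For $n=2$ and for $n=3$ there are charges for which it is not $D$-connected.
\end{thm}

\begin{rem}
In the other five cases we prove only that $\varphi$ is $\delta$-connected. Theorem \ref{thm:B} does not carry over verbatim to $\cpbar$. Indeed $A_1^{SU(n)}(\cpbar)\simeq U(n)/U(n-2)$ has $\pi_{2n-1}$ of rank one, while $\pi_{2n-1}F(\cpbar)$ has rank two.
\end{rem}

\subsection{The Atiyah--Jones map}

\begin{cor}\label{cor:AJ}
For $n\ge4$, the map from $\M_k^{SU(n)}(S^4)$ to the homotopy pull-back of $\Omega^3_kSU(n)\to BU\leftarrow BU(k)$ is exactly $D$-connected. In particular
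$$\pi_i\bigl(\B_k^{SU(n)}(S^4),\M_k^{SU(n)}(S^4)\bigr)\cong\pi_i(BU,BU(k))\qquad\text{for }i\le2n+4k-4.$$
\end{cor}

\begin{proof}
By \cite{Sa}, the map $\M_k^{SU}\to\B_k^{SU}$ is equivalent to $BU(k)\to BU$. The map to the homotopy pull-back has the same homotopy fiber as $\varphi$. So does the induced map from the homotopy fiber of $\M_k^{SU(n)}\to\B_k^{SU(n)}$ to that of $BU(k)\to BU$. Apply Theorem \ref{thm:B}.
\end{proof}

The groups on the right begin in dimension $2k+2$. So through dimension $D$, the only obstruction to deforming a family of connections into instantons is that its Dirac index be represented by a bundle of rank $k$.

\subsection{Configurations as families of injections}\label{sub:Gamma}

Let $X=S^4$. Put $T=W\oplus W$, $V=W\oplus W\oplus\C^n$ and $N=n+2k$. Choose a Hermitian metric on $W$ and set
$$\Delta(z)=(\alpha(z),\beta(z)^\dagger)=\Delta_0-\iota(z):T\to V,$$
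where $\iota(z)(v,u)=(z_1v-\bar z_2u,\ z_2v+\bar z_1u,\ 0)$. Note that $|\iota(z)y|=|z||y|$. Integrability says that $\beta\alpha=0$. Non-degeneracy then says that every $\Delta(z)$ is injective.

For $Sp$ and $SO$, the map $\beta$ is the transpose of $\alpha$ for a symplectic or symmetric form on $V$. With compatible metrics, $\Delta(z)$ commutes with quaternionic or real structures on $T$ and $V$, and in the real case we pass to real points. Thus $\Delta(z)$ is linear over $\mathbf F=\C$, $\mathbf H$ or $\R$. The space $\Inj$ of $\mathbf F$-linear injections $T\to V$ is homotopy equivalent to $G_N/G_n$.

Let $\Gamma$ be the space of continuous maps $\Delta:\C^2\to\Inj$ with $\Delta+\iota=o(|z|)$, topologized by the norm $\sup|\cdot|/(1+|z|)$. It is the space of based sections of an $\Inj$-bundle over $S^4$, so $\Gamma\simeq\Omega^4(G_N/G_n)$. The cokernel of $\Delta\in\Gamma$ is a based bundle on $S^4$, and for a configuration it is the instanton bundle. Hence $A_k^{G_n}\to\B_k^{G_n}$ factors through $\Gamma$, compatibly with $n$. Since $\lim_n\Gamma$ is weakly contractible, $\varphi$ is the composite
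\begin{equation}\label{eq:factor}
A_k^{G_n}(S^4)\subset\Gamma\simeq\Omega^4(G_N/G_n)\to\Omega^4(G/G_n).
\end{equation}

\section{Dimension counts}\label{sec:counts}

\subsection{Preliminaries}
Dimensions are complex unless stated otherwise. Put $d(s)=s(s+\epsilon)/2$.

\begin{lem}\label{lem:jordan}
Let $t\in\End M$ have centralizer of dimension $e$. Let $K$ range over subspaces of $\Ker t$ of dimension $\kappa$, and $M'$ over subspaces of codimension $\kappa'$ containing $\im t$.

(a) The triples $(K,M',g)$ with $g:M/K\to M'$ commuting with $t$ have dimension at most $e-\frac12(\kappa^2+\kappa'^2)$. The same holds for maps $M'\to M/K$.

(b) The $\epsilon$-symmetric forms on $M$ for which $t$ is self-adjoint have dimension $e_\epsilon=\frac12(e+\epsilon\dim M)$. The pairs $(K,g)$ with $g$ such a form on $M/K$ have dimension at most $e_\epsilon-d(\kappa)$.
\end{lem}

\begin{proof}
On a cyclic $\C[t]$-module, every bilinear form making $t$ self-adjoint is symmetric. Decomposing $M$ into cyclic modules gives the formula for $e_\epsilon$.

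For the rest we may assume $t$ nilpotent. Put $w_i=\dim(\Ker t\cap t^{i-1}M)$. The homomorphisms between modules with invariants $(w_i)$ and $(w_i')$ have dimension $\sum w_iw_i'$. Let $\kappa_i=\dim(K\cap t^{i-1}M)/(K\cap t^iM)$. Then $M/K$ has invariants $w_i-\kappa_i$. The subspaces $K$ with given $(\kappa_i)$ have dimension
$$\sum_i\kappa_i\Bigl(w_i-\sum_{h\ge i}\kappa_h\Bigr)=\sum\kappa_iw_i-\tfrac12\Bigl(\kappa^2+\sum\kappa_i^2\Bigr).$$
Dually the same holds for $M'$. Adding up, the total in (a) is $e-\frac12(\kappa^2+\kappa'^2)-\frac12\sum(\kappa_i-\kappa_i')^2$, and the total in (b) is $e_\epsilon-d(\kappa)$.
\end{proof}

\subsection{Obstructions to integrability}
Let $x$ and $a=a_1$ be as in a configuration on $\cpbar$. Consider maps $\xi:W\to U$, with $\xi^*=-\epsilon\xi$ for $Sp$ and $SO$, such that
\begin{equation}\label{eq:xi}
xa\xi=\xi ax.
\end{equation}

\begin{lem}\label{lem:xi}
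The solutions $(x,a,\xi)$ with $\rk\xi=\rho$ have dimension at most $\dim\{(x,a)\}+\theta\rho$, where $\theta=1,-\frac12,2$ for $SU$, $Sp$, $SO$ respectively.
\end{lem}

\begin{proof}
Fix $\xi$. The space $M=\im\xi$ is preserved by $xa$. Put $t=xa|_M$ and $K=M\cap\Ker a$, and let $\nu$ be the number of distinct eigenvalues of $t$.

For $SU$, put $M'=\im(\xi a)$ and $g=\xi a|_M$. Since $\xi ax=t\xi$, the triple $(K,M',g)$ is as in Lemma \ref{lem:jordan}(a). So $(t,K,M',g)$ depends on at most $\rho^2+\nu-\frac12(\kappa^2+\kappa'^2)$ parameters. Given these, $a$ depends on at most $(k-\kappa)(k-\kappa')-(\rho-\kappa)(\rho-\kappa')$ parameters. Then $x|_{aM}$ and $\xi ax$ are prescribed, which leaves at most $(k-\rho+\kappa)(k-\rho+\kappa')$ parameters for $x$. With $2k\rho-\rho^2$ parameters for $\xi$, the total is $2k^2+\nu-\frac12(\kappa-\kappa')^2\le2k^2+\rho$.

For $Sp$ and $SO$, $\xi$ depends on $k\rho-d(\rho)$ parameters. It defines a nondegenerate $(-\epsilon)$-symmetric form on $M$ for which $t$ is self-adjoint. We use two classical facts: similar self-adjoint operators are conjugate by an isometry, and in the symplectic case their Jordan blocks occur in equal pairs. The isometry group has dimension $d(\rho)$, and the stabilizer of $t$ has dimension $e_\epsilon$. The restriction $g$ of the form $a$ to $M$ is as in Lemma \ref{lem:jordan}(b), because $axa$ is $\epsilon$-symmetric. So $(t,K,g)$ depends on at most $d(\rho)+\nu-d(\kappa)$ parameters. Then $a$ depends on at most $d(k-\kappa)-d(\rho-\kappa)$, and $x$ on at most $d(k-\rho+\kappa)$. The total is $2d(k)+\nu-\epsilon\rho$. Finally $\nu\le\rho/2$ for $Sp$ and $\nu\le\rho$ for $SO$.
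\end{proof}

\subsection{Pairs of matrices with marked eigenvectors}
Let $M$ be a Hermitian space. A \emph{marked pair} on $M$ is a tuple $(t_1,t_2,P,P')$ of endomorphisms of the following kind. The operator $P$ is a sum of terms $vv^\dagger$ with $v$ a common eigenvector of $t_1,t_2$. The operator $P'$ is a sum of terms $uu^\dagger$ with $u^\dagger$ a common left eigenvector. The joint eigenvalues that occur form the \emph{support}, a finite subset of $\C^2$. Put
$$S=\im P,\quad M'=\Ker P',\quad\sigma=\rk P,\quad\sigma'=\rk P'.$$
For $\phi\in\End M$, let $\bar\phi:M'\to M/S$ be the induced map and $r$ its rank.

\begin{lem}\label{lem:marked}
Let $\dim M=j$, and fix $\sigma,\sigma',r$. Consider marked pairs whose support points have distinct first coordinates, together with $\phi$ such that $\bar\phi$ commutes with $t_1$. These have real dimension at most $4j^2+2r+3(\sigma+\sigma')$.
\end{lem}

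\begin{proof}
Fix $t_1,P,P',\bar\phi$ and the support. Then $t_2$ is determined on $S$ and on $M/M'$, so it lies in a translate of $\Hom(M/S,M')$. Together with the lifts $\phi$ of $\bar\phi$, this gives $2j^2$ real parameters. The conjugacy class of $t_1$ has real dimension $2j^2-2\sum e_\lambda$, where $e_\lambda$ is the dimension of the centralizer on the generalized eigenspace of $\lambda$.

We count the remaining parameters one eigenvalue at a time, subtracting $2e_\lambda$. Suppose no support point lies over $\lambda$. Then $\lambda$ and $\bar\phi_\lambda$ contribute at most $2$, and at most $0$ if $\bar\phi_\lambda=0$. These contributions add up to at most $2r$.

Otherwise the support point gives $4$ parameters. Given $S_\lambda$ and $M'_\lambda$, the operators $P_\lambda,P'_\lambda$ give $\sigma_\lambda^2+\sigma_\lambda'^2$. By Lemma \ref{lem:jordan}(a), $(S_\lambda,M'_\lambda,\bar\phi_\lambda)$ gives an even number of parameters not exceeding $2e_\lambda-\sigma_\lambda^2-\sigma_\lambda'^2$. The contribution is therefore at most $4$, and at most $3$ if $\sigma_\lambda+\sigma'_\lambda=1$. In either case it is at most $3(\sigma_\lambda+\sigma_\lambda')$.
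\end{proof}

\section{Proof of the exact range theorem}

In this section we prove Theorem \ref{thm:A}. Write $A=A_k^{G_n}(X)$.

\subsection{The lower bound}
Removing a subvariety of codimension at least $e$ from a nonsingular variety gives a $(2e-1)$-connected inclusion. We estimate codimensions on $\cpbar$. All the sets involved are invariant under $\mathrm{Aut}$, which is transitive on invertible $x$, so the estimates also hold on $S^4$.

For $SU$ put $m=n$, $c_1=c$ and $c_2=b^*$. Otherwise put $m=\lfloor n/2\rfloor$ and split $\C^n$ into two dual isotropic $m$-planes and, for odd $n$, an orthogonal line. Let $c_1,c_2,c_0$ be the components of $c$. Divide the variables into $y=(x,a_1,c_1,c_0)\in Y$ and $(a_2,c_2)$.

For fixed $y$, equation (\ref{eq:int}) is affine in $(a_2,c_2)$. The cokernel of its linear part is dual to the space $O_y$ of solutions $\xi$ of (\ref{eq:xi}) with $c_1\xi=0$. The latter equation is $m\rho$ conditions on $c_1$, and $\rho$ is even for $Sp$. So Lemma \ref{lem:xi} gives
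$$\dim\{(y,\xi):0\ne\xi\in O_y\}\le\dim Y-e,$$
where $e=n-1,\ n,\ m-2$ for $SU$, $Sp$, $SO$ respectively.

Let $Y^\circ=\{y:O_y=0\}$. Its complement has codimension at least $e+1$, so $Y^\circ$ is $2e$-connected. The integrable configurations over $Y^\circ$ form an affine bundle $A^\circ$, which is also $2e$-connected. Its dimension $d_0$ is the number of variables minus the number of equations. The other integrable configurations have dimension at most $d_0-e$, and every component of $A$ has dimension at least $d_0$. Hence $A\cap A^\circ\to A$ is $(2e-1)$-connected.

\emph{The group $SO(n)$.} If $v\in\Ker c$ is an eigenvector of $xa_1$, then $v\otimes v\in O_y$. So $A^\circ\subset A$ by ($*$), and $A$ is $(2m-5)$-connected. This is the claim for even $n$. For odd $n$, solvability of (\ref{eq:int}) requires $c_0\xi c_0^*=0$ for all $\xi\in O_y$. This is a nontrivial condition on $c_0$ when $O_y\ne0$. So $A\setminus A^\circ$ has codimension at least $m-1$, and $A$ is $(2m-4)$-connected, as claimed.

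\emph{The groups $SU(n)$ and $Sp(n/2)$.} Here $\delta=2e-1$, so it suffices to show that the degenerate locus has codimension at least $e$ in $A^\circ$. Let $y\in Y^\circ$. For $SU$, $\Ker c_1$ contains no eigenvector of $xa_1$, since its tensor product with an eigenvector of $(a_1x)^*$ of the same eigenvalue would lie in $O_y$. For $Sp$, it contains no two independent eigenvectors with the same eigenvalue, since their wedge product would lie in $O_y$.

By ($*$), a degenerate configuration over $y$ therefore has an eigenvector $v\in W^*$ of $(a_1x)^*$ with $c_2v=0$, and with $c_1v=0$ in the case of $Sp$. Fix $(y,[v])$ and impose the $m$ conditions $c_2v=0$. The cokernel of the linear part of (\ref{eq:int}) becomes dual to the space of solutions of (\ref{eq:xi}) with $c_1\xi(v^\perp)=0$. Let $I$ be the set of all such $(y,[v],\xi)$. The degenerate locus has codimension at least
$$m+\dim Y-\dim I.$$
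It remains to show that $\dim I\le\dim Y+1$ for $SU$, and $\dim I\le\dim Y-m$ for $Sp$.

First take $\xi=0$. The line $[v]$ has $k-1$ parameters. Its invariance imposes $k-1$ conditions on $x$, unless $a_1^*v=0$, which is $k$ conditions. For $Sp$, $c_1v=0$ is $m$ more. This gives the bound.

Now take $\xi\ne0$. Then $\xi(v^\perp)$ is an $xa_1$-invariant subspace of $\Ker c_1$, of codimension at most one in $M=\im\xi$. For $SU$ it must vanish. So $\xi$ has rank one and determines $[v]$, and Lemma \ref{lem:xi} gives the bound.

For $Sp$, the Jordan blocks of $t=xa_1|_M$ are paired, so $\xi(v^\perp)\ne M$. This means that $v\in M$. The invariant hyperplane $\xi(v^\perp)$ contains $(t-\lambda)M$ for some $\lambda$. That subspace also has paired blocks, so it is zero. Thus $t$ is scalar and $\dim M=2$. Lemma \ref{lem:xi} gives $-1$, the choice of $[v]$ in $M$ gives $+1$, and $c_1v=0$ gives $-m$, as required.

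\subsection{A nontrivial sphere}
By (\ref{eq:bottom}), $F(S^4)\to F(\cpbar)$ is an isomorphism on $\pi_\delta$. By (\ref{eq:factor}) it is therefore enough to find a sphere in $A_k^{G_n}(S^4)$ that generates $\pi_\delta\Gamma=\pi_{\delta+4}\Inj$.

Split $W$ orthogonally into nondegenerate pieces $W_i$, of dimension one for $SU$ and $Sp$ and two for $SO$. The corresponding pieces $T_i$ of $T$ have real dimension $4$. Let $a_1$ be multiplication by the integer $i$ on $W_i$. Take $(c,b^\dagger)=s(\Lambda_1,\Lambda_2,\dots)$, where $s>0$ is small and each $\Lambda_i$ is an $\mathbf F$-linear isometric embedding of $T_i$.

The diagonal blocks of $bc$ vanish. So (\ref{eq:int}) has a unique solution $a_2$ with zero diagonal blocks, and it has the required symmetry. The configuration is non-degenerate by ($*$). Keep everything fixed except the last column of $\Lambda_1$. That column ranges over a sphere $S^\delta$.

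We have $a_2=O(s^2)$. With $a_2$ replaced by $0$, we have $|\Delta(z)y|\ge Cs|y|$ for a constant $C>0$. So we may deform $a_2$ to $0$ within $\Gamma$. Now let the last column range over the ball bounded by $S^\delta$. Then $\Delta(z)$ fails to be injective only at the center of the ball and at $z=(1,0)$. There its kernel is one $\mathbf F$-line. The derivative in $z$ and in the column, evaluated on a generator of this line, maps $\R^4\oplus\R^{\delta+1}$ isomorphically onto the cokernel. Our class is therefore that of a sphere linking the matrices of corank one, and this sphere generates $\pi_{\delta+4}\Inj$. \qed

\section{Resolutions by convex cones}\label{sec:cones}

From now on $A=A_k^{SU(n)}(S^4)$, $n\ge4$, and dimensions of sets are real.

\subsection{Compact supports}
All our sets are locally compact and semialgebraic. We call one \emph{acyclic} if $H_c^*(\,\cdot\,;\Z)=0$. Half-open intervals, closed half-spaces, and closed convex cones other than linear subspaces are acyclic. Besides the exact sequence of a closed subset, we use three consequences of the Leray spectral sequence of a map.
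\begin{enumerate}
\item A closed inclusion that induces an isomorphism on $H_c^*$ in each fiber does so globally.
\item A proper surjection with convex fibers induces an isomorphism on $H_c^*$.
\item $H^i_c$ vanishes when $i$ exceeds the dimension of the union of the fibers that are not acyclic.
\end{enumerate}

\subsection{The resolution of $A$}
Let $\D$ be the affine space of all maps $\Delta_0-\iota$ with $\Delta_0\in\Hom(T,V)$. Its points are pairs $(\alpha,\beta)$ as in (\ref{eq:monad}), except that $\beta$ is formed from independent matrices $a_1',a_2'$. Its dimension is $4kN$. Put
$$h_d(Z)=H_c^{4kN-d}(Z;\Z),$$
and say that $Z$ has \emph{depth} at least $e$ if $h_d(Z)=0$ for $d<e$.

For $\Xi=(\xi,\eta_1,\eta_2)\in\E=(\End W)^3$ put
$$q_\Xi(\Delta)=\tr\bigl[\xi(a_1'a_2-a_2'a_1+bc)+\eta_1(a_2'-a_2)+\eta_2(a_1-a_1')\bigr].$$
This pairs $\Xi$ with the coefficients of $\beta(z)\alpha(z)$. For $\Xi=(1,z_1,z_2)\,vu^\dagger$ it equals $u^\dagger\beta(z)\alpha(z)v$.

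Let $\mathcal S$ be the cone of functions of $\alpha$ of the form
$$p(\alpha)=C+\sum|\alpha(z^i)v_i|^2,\qquad C\ge0,\quad z^i\in\C^2,\quad v_i\in W.$$
It is closed, being generated by a compact set of nonzero nonnegative functions. The quadratic part of $p$ determines $P=\sum v_iv_i^\dagger$. Define in the same way the cone $\mathcal S'$ of functions $p'(\beta)=C'+\sum|\beta(z^i)^\dagger u_i|^2$, with $P'=\sum u_iu_i^\dagger$.

If $p(\alpha)=0$, then $C=0$ and the $v_i$ are common eigenvectors of $a_1,a_2$ lying in $\Ker c$. In that case they may be chosen independent, and $p$ is determined by $a_1,a_2,P$. The zero set of $p$ is the affine space on which $a_1,a_2,c$ have the same restrictions to $\im P$. Similar remarks apply to $p'$.

For $\omega=(p,p',\Xi)\in\mathcal K=\mathcal S\times\mathcal S'\times\E$ put $f_\omega=p+p'+2\re q_\Xi$. The quadratic part of $f_\omega$ is $\tr(\Delta_0\hat\omega\Delta_0^\dagger)$, where
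$$\hat\omega=\begin{pmatrix}P&\xi\\\xi^\dagger&P'\end{pmatrix}.$$
The \emph{level} of $\omega$ is the number of positive eigenvalues of $\hat\omega$. Define
$$\cZ=\{(\Delta,\omega)\in\D\times\mathcal K:f_\omega(\Delta)\le0\},$$
and let $\cZ_j$ be its part of level $j$. The parts of level at most $j$ are closed.

The fiber of $\cZ$ over $\Delta\in\D$ is a closed convex cone. It equals $\E$ if $\Delta\in A$. Otherwise it is not a linear subspace: if $\beta\alpha\ne0$ it contains a point with $f_\omega(\Delta)<0$, and if $\Delta$ is integrable but degenerate it contains a nonzero $p$ or $p'$. Since $\dim A+\dim\E=\dim\D$, Poincar\'e duality gives
\begin{equation}\label{eq:Z}
h_d(\cZ)\cong h_d(A\times\E)\cong H_d(A).
\end{equation}

\subsection{The resolution of $\Gamma$}
Let $\til\D\supset\D$ consist of the maps $g-\iota$, where $g:S^4\to\Hom(T,V)$ is polynomial of degree at most $L$ on $S^4=\C^2\cup\infty\subset\R^5$. We take $L\ge24k^2$, so that $g$ can be prescribed at any $24k^2$ points. By the Stone--Weierstrass theorem, $H_*(\Gamma)=\lim_LH_*(\Gamma\cap\til\D)$.

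Let $\til\cX$ be the set of pairs $(\Delta,\mu)$ with $\Delta\in\til\D$ and
\begin{equation}\label{eq:mu}
\mu=\sum_{i=1}^h(1,z^i,|z^i|^2)\otimes y_iy_i^\dagger\in\R^6\otimes\operatorname{Herm}(T),\qquad\Delta(z^i)y_i=0.
\end{equation}
By Carath\'eodory's theorem we may take $h\le24k^2$. We may also take the $y_i$ belonging to any one point to be independent. Since $|z^i|\le\sup|g|$, the set $\til\cX$ is closed. Let $\cX$ be its part over $\D$. For subsets of $\til\cX$ we define $\til h_d$ using $\dim\til\D$ in place of $4kN$. The fiber over $\Delta$ is a point if $\Delta\in\Gamma$ and an acyclic cone otherwise. Hence
$$h_d(\cX)\cong H_d(\Gamma\cap\D),\qquad\til h_d(\til\cX)\cong H_d(\Gamma\cap\til\D).$$

The \emph{level} of $\mu$ is the rank of $\mu_0=\sum y_iy_i^\dagger$. Call $(\Delta,\mu)$ \emph{split} if all the $y_i$ in (\ref{eq:mu}) can be chosen independent. The split points of level $j$ form closed subsets $\cX_j^s\subset\cX_j$ and $\til\cX_j^s\subset\til\cX_j$.

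Writing $y_i=(v_i,u_i)$, define $\psi:\cX\to\cZ$ over $\D$ by
\begin{equation}\label{eq:psi}
p=\sum|\alpha(z^i)v_i|^2,\qquad p'=\sum|\beta(z^i)^\dagger u_i|^2,\qquad\Xi=\sum(1,z^i_1,z^i_2)\,v_iu_i^\dagger.
\end{equation}
These are linear functions of $\mu$, with $f_\omega=\sum|\Delta(z^i)y_i|^2$ and $\hat\omega=\mu_0$. So $\psi$ is proper and preserves levels.

Call a map of graded groups \emph{good} if it is bijective in degrees $d<D$ and onto in degree $D$. By the five lemma, goodness may be checked on the strata of a finite filtration by closed sets.

\begin{prop}\label{prop:reduce}
If $\psi^*:h_*(\cZ_j)\to h_*(\cX_j^s)$ is good for all $j$, then $A\to\Gamma$ is $D$-connected.
\end{prop}

\begin{proof}
We first check that $\psi^*:h_*(\cZ)\to h_*(\cX)$ is, up to sign, the map induced by $A\subset\Gamma\cap\D$. We may work over $\Gamma\cap\D$, where $A$ is the transverse zero set of the map $\beta\alpha$ to $\E^*$. We may also replace $\cZ$ by its subset $p=p'=0$. Restriction to $\Xi=0$ then gives a morphism of direct images $\Z_A[-\dim\E]\to\Z_{\Gamma\cap\D}$. It is pulled back from the analogous morphism for the pair $0\in\E^*$. The latter is an isomorphism on $H_c^*$, because the part with $\Xi\ne0$ is fibered by half-spaces. So it is the Thom class up to sign, which proves the assertion.

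Multiplication by the Thom class of $\D\subset\til\D$ gives a map $\tau:h_*(\cX)\to\til h_*(\til\cX)$. It corresponds to the inclusion $\Gamma\cap\D\subset\Gamma\cap\til\D$, and it is compatible with the exact sequences of closed subsets. We show that $\tau\psi^*$ is good at each level.

For split $\mu$, the spaces spanned by the $y_i$ at each point are the joint eigenspaces of the operators $\mu_\nu\mu_0^{-1}$, $1\le\nu\le4$, on $\im\mu_0$. So there is a matrix $g_\mu$, depending continuously on $(g,\mu)$, with $g_\mu y_i=g(z^i)y_i$ and $g_\mu=0$ on $\Ker\mu_0$. Let $g$ range over a complement to the constants. The map $(\Delta+g,\mu)\mapsto(\Delta+g_\mu,\mu,g)$ identifies $\til\cX^s_j$ with the product of $\cX_j^s$ and this complement. Thus $\tau$ is an isomorphism on the split parts.

A non-split point of level $j$ has $h>j\ge1$ terms. Of these, $j$ terms span $\im\mu_0$ and depend on $4k+3$ parameters each. The others depend on $2j+3$ parameters each. The equations in (\ref{eq:mu}) are $2Nh$ independent conditions on $\til\D$. As $j\le2k$, the number $\dim\til\D-\dim(\til\cX_j\setminus\til\cX^s_j)$ is at least
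$$(2n-3)j+(2N-2j-3)\ge4n+4k-8>D.$$
So $\til h_d(\til\cX_j)\to\til h_d(\til\cX_j^s)$ is bijective for $d\le D$.

The hypothesis now shows that $\tau\psi^*$ is good. Letting $L\to\infty$, so is $H_*(A)\to H_*(\Gamma)$. Both spaces are simply connected, by Theorem \ref{thm:A} and \S\ref{sub:Gamma}, and Whitehead's theorem applies.
\end{proof}

\section{Proof of the approximation theorem}

We verify the hypothesis of Proposition \ref{prop:reduce}. For $\omega\in\mathcal K$ put
$$S=\im P,\quad W'=\Ker P',\quad\sigma=\rk P,\quad\sigma'=\rk P',\quad r=\rk(\bar\xi:W'\to W/S),$$
$$l=\dim_\C(\im P+\im\xi),\qquad l'=\dim_\C(\im P'+\im\xi^\dagger).$$

\subsection{Scaling}
Let $s>0$ act on $\mathcal K$ by $s\cdot\omega=(sp,sp',\Xi)$. This preserves all the data just defined.

\begin{lem}\label{lem:level}
The level of $s\cdot\omega$ is nondecreasing in $s$, and equals $\sigma+\sigma'+r$ for large $s$. The level of $\omega$ is at least $l$. If it equals $l$, then $l'=\rk\xi$.
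\end{lem}

\begin{proof}
For Hermitian forms $g\ge0$ and $g'$, the positive index of $sg+g'$ for large $s$ is $\rk g$ plus the positive index of $g'|_{\Ker g}$. This gives the first statement.

Let $\hat\omega_0\le\hat\omega$ be obtained by replacing $P'$ with $0$. Its congruence class is unchanged by scaling $P$, so its positive index is $l$. Suppose that $\xi w=0$ and $P'w\ne0$. Then $(0,w)$ lies in the radical of $\hat\omega_0$. Adding it to a maximal positive subspace of $\hat\omega_0$ shows that the level exceeds $l$. So equality forces $\Ker\xi\subset\Ker P'$.
\end{proof}

Define
$$\cY_j=\{(\Delta,\omega):p(\alpha)=p'(\beta)=0,\ \re q_\Xi(\Delta)\le0,\ \sigma+\sigma'+r=j\}.$$

\begin{lem}\label{lem:ray}
If $B\subset\mathcal K$ is locally closed and invariant under scaling, then $h_*(\cZ_j|_B)\cong h_*(\cY_j|_B)$.
\end{lem}

\begin{proof}
The set $\cZ_j\cap\cY_j$ is closed in $\cZ_j$ and open in $\cY_j$, and the three sets agree where $p=p'=0$. Fix $\Delta$ and a nontrivial orbit $\{s\cdot\omega\}$. Each of the conditions ``level $\le i$'' and ``$f_{s\cdot\omega}(\Delta)\le0$'' holds for no $s$, for all $s$, or on an interval $(0,s_0]$. So $\cZ_j\setminus\cY_j$ and $\cY_j\setminus\cZ_j$ each meet the orbit in a half-open interval or not at all. Both are therefore acyclic over $B$.
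\end{proof}

\subsection{The main term}

\begin{lem}\label{lem:one}
Over $\{\sigma=j\}$, and over $\{\sigma=j,\ \rk\xi<j\}$, the map $\psi^*:h_*(\cZ_j)\to h_*(\cX_j^s)$ is an isomorphism.
\end{lem}

\begin{proof}
Let $H$ be the closed subset on which $p$ and $\Xi$ have the form (\ref{eq:psi}), with $j$ independent vectors $v_i$. It is invariant under scaling. The map $\psi$ embeds the split points as a closed subset lying over $H$, since $p$ and $\xi$ determine $\mu$.

At a point of $\cY_j$ with $\sigma=j$ we have $p'=0$ and $\im\xi\subset S$. So $p=\sum_{i\le j}|\alpha(z^i)v_i|^2$ and $\xi=\sum v_iu_i^\dagger$ for suitable $u_i$. Let $\Xi_0$ be given by (\ref{eq:psi}). On $\{p=0\}$ we have $q_\Xi=q_{\Xi-\Xi_0}$. If $\omega\notin H$, this is a nonconstant affine function, and the fiber of $\cY_j$ over $\omega$ is a half-space. By Lemma \ref{lem:ray}, $\cZ_j$ is acyclic over the complement of $H$.

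Now fix $(p,\Xi)$ as in $H$. Put $\zeta=(\alpha(z^i)v_i)_i$ and $\zeta'=(\beta(z^i)^\dagger u_i)_i$. The entries of $\zeta$ are part of an affine coordinate system for $\alpha$. By the Schur complement formula, the fiber of $\cZ_j$ consists of the $(\Delta,p')$ with
$$P'\le\textstyle\sum u_iu_i^\dagger,\qquad p'(\beta)\le|\zeta'|^2-|\zeta+\zeta'|^2.$$
Forget first $p'$, which maps the fiber onto $\{|\zeta+\zeta'|\le|\zeta'|\}$, and then $\zeta$. Both maps are proper surjections with convex fibers. Their composite is a homeomorphism on the split points, where $\zeta=-\zeta'$. This proves the lemma.
\end{proof}

\subsection{The error terms}
We shall twice use the following observation.

\begin{rem}\label{rem:translate}
Consider a set of marked pairs and endomorphisms $\phi$, cut out by an inequality $\re\tr(\phi[t_1,t_2])\le\mathrm{const}$. Stratify it by $\sigma,\sigma'$ and by the support, so that on each stratum some substitution $t_1\mapsto t_1+\nu t_2$ separates the first coordinates of the support points. Translating $t_2$ by $\Hom(M/S,M')$ preserves the marking. It changes the trace by a linear function, which is zero only if $\bar\phi$ commutes with $t_1$. All other orbits meet the set in half-spaces. So to bound the degrees in which $H_c^*\ne0$, we need only count the tuples of Lemma \ref{lem:marked}.
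\end{rem}

\begin{lem}\label{lem:two}
Over $\{l=j>\sigma\}$, and over $\{l=j>\sigma,\ \rk\xi<j\}$, the set $\cZ_j$ has depth at least $D$ and $\cX_j^s$ is empty.
\end{lem}

\begin{proof}
If $\hat\omega\ge0$ then $l=\sigma$, which proves the last assertion. Let $B$ be either $\{l=j>\sigma\}$ or its open subset $\{\rk\xi=j\}$. By the exact sequence, it suffices to bound the depth over both choices of $B$.

\emph{Step 1: eliminating $\Delta$.} Let $\omega\in B$ have nonempty fiber in $\cY_j$. Put $M=S+\xi W$ and $M'=S+\xi W'$. These have complex dimensions $j$ and $j-\sigma'$, so $W'=\xi^{-1}M'$. The fiber is $\{\re q_\Xi\le0\}$ in the complex affine space $\{p=p'=0\}$, on which $q_\Xi$ is a quadratic polynomial. If $q_\Xi$ has no critical point there, the fiber is fibered by half-planes. If the critical value has positive real part, then in suitable coordinates the fiber is $\{|y'|^2\ge|y|^2+1\}$, and it is fibered by closed rays. In both cases it is acyclic.

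The equations for a critical point are $c\xi W'=0$, $\im(\xi b)\subset S$, and
$$\eta_i=a_i\xi\ \text{ on }W',\qquad\eta_i\equiv\xi a_i'\pmod S.$$
Given a solution, the formula $t_i(v+\xi w)=a_iv+\eta_iw$, for $v\in S$, defines $t_i\in\End M$. The surjection $\xi:W\to M/S$ intertwines $a_i'$ with $t_i$. So $P'=\xi^\dagger\Pi\xi$, where $(t_1,t_2,P,\Pi)$ is a marked pair on $M$ with $\Ker\Pi=M'$. Conversely such a marked pair gives a critical point: extend $t_i$ to $a_i$, lift it from $M/S$ to $a_i'$, and take $b=c=0$. The critical value is $\tr([t_1,t_2]\xi)$.

Let $\cC$ be the set of all $(M,t_1,t_2,P,\Pi,\xi)$ satisfying the following conditions:
\begin{itemize}
\item[(i)] $M\subset W$ has complex dimension $j$, and $(t_1,t_2,P,\Pi)$ is a marked pair on $M$ with $\Pi P=0$ and $S\ne M$;
\item[(ii)] $\xi:W\to M$ satisfies $\re\tr([t_1,t_2]\xi)\le0$;
\item[(iii)] $Q=0$, where $Q$ is the orthogonal complement in $M$ of $S+\im\xi$, or of $\im\xi$ for the second choice of $B$.
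\end{itemize}
Setting $\eta_i=t_i\xi$ and $P'=\xi^\dagger\Pi\xi$ identifies $\cC$ with a closed subset of $B$. Indeed $t_i$ and $\Pi$ are recovered continuously from $\omega$, because $(P,\xi)$ maps onto $M$. This subset is invariant under scaling, and it has level $j$ by Lemma \ref{lem:level}. By the above and Lemma \ref{lem:ray}, $\cZ_j$ is acyclic over $B\setminus\cC$.

For $\omega\in\cC$ we have $f_\omega\le0$ on the affine subspace $\{a_i|_{M'}=t_i|_{M'},\ c|_{M'}=0,\ p'=0\}$, which has codimension $2Nj$. Let $T_-$ be the sum of the nonpositive eigenspaces of $\hat\omega$. The function $f_\omega$ is strictly convex on each fiber of $\Delta\mapsto\Delta_0|_{T_-}$. These fibers have dimension $2Nj$, so each meets that affine subspace. Thus $\cZ_j|_\cC$ maps properly, with convex fibers, onto the complex vector bundle $\Hom(T_-,V)$ over $\cC$. Hence
\begin{equation}\label{eq:thom}
h_d(\cZ_j|_B)\cong H_c^{2Nj-d}(\cC).
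\end{equation}

\emph{Step 2: the cancellation.} Define $\hat\cC$ by dropping (iii) and adding an operator $R=ww^\dagger$ with $w\in Q$, possibly zero. We claim that $\hat\cC$ is acyclic.

On the open part where $\rk[t_1,t_2]\ge2$, fix everything but $\xi$. Then $\xi$ ranges over $\Hom(W,\Ker R)$, subject to (ii). The commutator is nonzero on $\Ker R$, so this is a half-space.

On the closed part where $\rk[t_1,t_2]\le1$, fix everything but $\Pi$. Two complex matrices whose commutator has rank at most one are simultaneously triangularizable \cite{Gu}. So $t_1,t_2$ have a common left eigenvector on $M/S\ne0$. Hence $\Pi$ ranges over a nonzero closed convex cone containing no line. This proves the claim.

The set $\cC$ is the open part of $\hat\cC$ where $Q=0$. The part where $\dim_\C Q=1$ is acyclic, since $R$ ranges over a closed ray. Let $\hat\cC_2$ be the part where $\dim_\C Q\ge2$. Then
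\begin{equation}\label{eq:shift}
H_c^i(\cC)\cong H_c^{i-1}(\hat\cC_2).
\end{equation}

\emph{Step 3: the count.} We may assume $j\ge2$. Put $\phi=\xi|_M$, write $r$ now for the rank of $\bar\phi:M'\to M/S$, and apply Remark \ref{rem:translate} to $\hat\cC_2$. If $\dim_\C Q=i\ge2$, then $R$ has $2i-1\le3+4(i-2)$ parameters. At the cost of $3$ parameters we may therefore count, in place of $R$, a complex $2$-plane $Q_2\subset M$ orthogonal to $\im\xi$. The space $M$ gives $2j(k-j)$ parameters, and $\xi|_{M^\perp}$ gives $2(j-2)(k-j)$.

Put $u=\sigma+\sigma'\le j$ and $\kappa=\dim_\C(Q_2\cap S^\perp)$. The space $Q_2\cap S^\perp$ annihilates $\im\bar\phi$. So $Q_2$ has at most $\kappa(j-\sigma-r-\kappa)+(2-\kappa)(j-2)$ complex parameters. It imposes $\kappa\sigma'+(2-\kappa)j$ independent complex conditions on the lift $\phi$ of $\bar\phi$. By Lemma \ref{lem:marked}, the tuples $(t_1,t_2,P,\Pi,\phi,Q_2)$ have dimension at most $4j^2$ plus
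$$2r+3u+2\kappa(j-u-r-\kappa)-4(2-\kappa).$$
For $\kappa=2,1,0$ this is $4j-8-u-2r$, \ $2j+u-6$, \ $2r+3u-8$ respectively. Since $u\le j$, $2r\le2j-u$ and $j\ge2$, each is at most $4j-8$.

By (\ref{eq:shift}), $H_c^i(\cC)$ therefore vanishes for
$$i>1+3+(4j-4)(k-j)+4j^2+4j-8=4kj-4k+8j-4.$$
By (\ref{eq:thom}) the depth is at least $(2n-8)j+4k+4$. This is at least $D$ because $n\ge4$.
\end{proof}

\begin{lem}\label{lem:three}
Over $\{l<j,\ l'<j\}$, both $\cZ_j$ and $\cX_j^s$ have depth greater than $D$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:ray} we may replace $\cZ_j$ with $\cY_j$. Where $a\ne a'$, the variables $\eta_i$ range over half-spaces, so we may assume $a=a'$. Then $\eta_1,\eta_2$ are free, $(a_1,a_2,P,P')$ is a marked pair on $W$, and $q_\Xi=\tr\xi([a_1,a_2]+bc)$.

Apply Remark \ref{rem:translate}, and also translate $b$ in $\Hom(\C^n,W')$. We need only count points at which $\bar\xi$ commutes with $a_1$ and $c$ vanishes on $S+\xi W'$. By Lemma \ref{lem:marked} these have dimension at most
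$$4k^2+\bigl(4k^2+2r+3(\sigma+\sigma')\bigr)+2n(k-\sigma')+2n(k-\sigma-r)\le4kN-(2n-3)j.$$

We have not yet used the inequalities on $l$ and $l'$. The first says that the map $W/W'\to W/(S+\xi W')$ induced by $\xi$ is not injective. The second says that $\xi:\Ker\bar\xi\to S$ is not surjective. They force $\sigma,\sigma'\ge1$, so $j\ge2$. They concern independent blocks of the lift $\xi$ of $\bar\xi$, and each has complex codimension at least $k-j+1$. So the depth is at least
$$(2n-3)j+4(k-j+1)\ge4n+4k-10>D.$$

At a split point, the inequalities say that the $v_i$ are dependent and the $u_i$ are dependent. Again $j\ge2$, and $\mu$ has at most $(4k+3)j-4(k-j+1)$ parameters. It imposes $2Nj$ conditions on $\Delta$, which gives the same bound.
\end{proof}

\subsection{Conclusion}
The substitution
$$(a_i,c;\,a_i',b)\mapsto(a_i'^\dagger,b^\dagger;\,a_i^\dagger,-c^\dagger),\qquad z\mapsto\bar z,\qquad(v,u)\mapsto(u,-v)$$
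is a symmetry of $\cZ$, $\cX$ and $\psi$ that exchanges $(\sigma,l)$ with $(\sigma',l')$. By Lemma \ref{lem:level}, level $j$ is the disjoint union of the sets
\begin{gather*}
\{\sigma=j\},\qquad\{l=j>\sigma\},\qquad\{\sigma'=j,\ \rk\xi<j\},\\
\{l'=j>\sigma',\ \rk\xi<j\},\qquad\{l<j,\ l'<j\}.
\end{gather*}
The union of any initial segment of this list is open. By Lemmas \ref{lem:one}, \ref{lem:two} and \ref{lem:three} and the symmetry, $\psi^*$ is good over each set. So $A\to\Gamma$ is $D$-connected by Proposition \ref{prop:reduce}.

The inclusion $SU(N)/SU(n)\to SU/SU(n)$ is $2N$-connected, and $2N-4=D$. By (\ref{eq:factor}), $\varphi$ is $D$-connected. It is not onto on $\pi_{D+1}$, because $\pi_{2N+1}(SU(N)/SU(n))$ is finite and $\pi_{2N+1}(SU/SU(n))$ is infinite. Together with the appendix, this proves Theorem \ref{thm:B}. \qed

\appendix
\section{Ranks two and three}

For $n=2$ and $k=1$ we have $A\simeq U(2)$, so $\pi_2A=0$. But $\pi_6(SU/SU(2))\cong\pi_5(S^3)=\Z/2$. Hence $\varphi$ is not $4$-connected.

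Let $n=3$ and $\M_k=\M_k^{SU(3)}(S^4)$. We show that $\varphi$ is not $(4k+2)$-connected for $k\ge15$. Using the weight filtration, put
$$F_k(q)=\sum_{i,w}(-1)^i\dim\operatorname{Gr}^W_wH^i(\M_k;\mathbf Q)\,q^{w/2}.$$
Suppose that $\varphi$ is $(4k+2)$-connected. As in Corollary \ref{cor:AJ}, the homotopy fiber of $\M_k\to\Omega_k^3SU(3)$ then has the cohomology of $U/U(k)$ through degree $4k+1$. Rationally this vanishes in the positive even degrees of that range. The base is simply connected, and its rational cohomology is polynomial on a class of degree two. So the even rational cohomology of $\M_k$ through degree $4k$ is spanned by powers of one class. By Theorem \ref{thm:A} we may take it to be the first Chern class of the bundle associated with $W$, which has weight two. Since $\M_k$ is smooth, weight $4k$ occurs only in degrees at most $4k$. Hence the coefficient of $q^{2k}$ in $F_k$ is at most $1$.

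We now compute this coefficient. With $\mathbb L=[\C]$, the generating series for the classes of the moduli spaces of framed torsion-free sheaves of rank $n$ on the plane, and of the schemes of finite length quotients of $\mathcal O^n_{\C^2}$, are respectively
$$\prod_{m\ge1}\prod_{i=1}^n(1-\mathbb L^{nm+i}t^m)^{-1}\qquad\text{and}\qquad\prod_{m\ge1}\prod_{i=1}^n(1-\mathbb L^{nm+2-i}t^m)^{-1}.$$
These formulas go back to Nakajima--Yoshioka and Yoshioka; both are proved in \cite{Moz}. Stratifying by the double dual shows that their ratio is $\sum[\M_k]t^k$. By Poincar\'e duality,
$$\sum_kF_kt^k=\prod_{m\ge1}\frac{(1-q^{3m}t^m)(1-q^{3m+1}t^m)}{(1-q^{3m-3}t^m)(1-q^{3m-2}t^m)}=\frac{H(t)}{(1-t)(1-qt)(1-q^3t^2)},$$
where the coefficient of $t^h$ in $H$ is divisible by $q^{2h}$.

Put $q=s^2$. Write the reciprocal of the last denominator as $\sum C_\zeta/(1-\zeta t)$, with $\zeta\in\{1,q,\pm s^3\}$ and $C_\zeta\in\mathbf Q[[s]]$. The divisibility gives $F_k\equiv\sum C_\zeta\zeta^kH(1/\zeta)$ modulo $s^{4k+1}$. The products $H(1/\zeta)$ telescope, and we obtain
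$$F_k\equiv\frac1{1-q}-\frac{q^{k+1}}{(1-q)^2}+\sum_{u=\pm s}\frac{u^{3k+4}}{2(1-u)(1-u^2)(1-u^3)}\pmod{s^{4k+1}}.$$
The coefficient of $q^{2k}$ is $1-k$ plus the number of partitions of $k-4$ into parts of size at most three. That number is the integer nearest to $(k-1)^2/12$. So the coefficient exceeds $1$ for $k\ge15$, a contradiction.

\begin{thebibliography}{99}

\bibitem{AL} A. Agrachev and A. Lerario, \emph{Systems of quadratic inequalities}, arXiv:1012.5731.

\bibitem{AJ} M. F. Atiyah and J. D. S. Jones, \emph{Topological aspects of Yang--Mills theory}, Comm. Math. Phys. 61 (1978).

\bibitem{BHMM} C. P. Boyer, J. C. Hurtubise, B. M. Mann and R. J. Milgram, \emph{The topology of instanton moduli spaces. I: The Atiyah--Jones conjecture}, Ann. of Math. 137 (1993).

\bibitem{BS0} J. Bryan and M. Sanders, \emph{The rank stable topology of instantons on $\cpbar$}, arXiv:alg-geom/9610008.

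\bibitem{BS} J. Bryan and M. Sanders, \emph{Instantons on $S^4$ and $\cpbar$, rank stabilization, and Bott periodicity}, arXiv:alg-geom/9612008.

\bibitem{Ch} J. Choy, \emph{Geometry of Uhlenbeck partial compactification of orthogonal instanton spaces and the K-theoretic Nekrasov partition functions}, arXiv:1606.00707; see also arXiv:1609.09780.

\bibitem{CB} W. Crawley-Boevey, \emph{Geometry of the moment map for representations of quivers}, Compositio Math. 126 (2001).

\bibitem{Do} S. K. Donaldson, \emph{Instantons and geometric invariant theory}, Comm. Math. Phys. 93 (1984), 453--460.

\bibitem{Gu} R. M. Guralnick, \emph{A note on pairs of matrices with rank one commutator}, Linear and Multilinear Algebra 8 (1979).

\bibitem{King} A. King, \emph{Instantons and holomorphic bundles on the blown-up plane}, thesis, Oxford, 1989.

\bibitem{Kir} F. Kirwan, \emph{Geometric invariant theory and the Atiyah--Jones conjecture}, in: The Sophus Lie Memorial Conference, Scandinavian Univ. Press, 1994.

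\bibitem{Mos} J. Mostovoy, \emph{Spaces of rational maps and the Stone--Weierstrass theorem}, Topology 45 (2006).

\bibitem{Moz} S. Mozgovoy, \emph{Motivic classes of Quot-schemes on surfaces}, arXiv:1911.07561.

\bibitem{NS} P. Norbury and M. Sanders, \emph{Real instantons, Dirac operators and quaternionic classifying spaces}, Proc. Amer. Math. Soc. 124 (1996).

\bibitem{Sa} M. Sanders, \emph{Classifying spaces and Dirac operators coupled to instantons}, Trans. Amer. Math. Soc. 347 (1995), 4037--4072.

\bibitem{San} J. P. Santos, \emph{Holomorphic bundles on the blown-up plane and the bar construction}, Algebr. Geom. Topol. 20 (2020), 2177--2268.

\bibitem{Ta} C. H. Taubes, \emph{The stable topology of self-dual moduli spaces}, J. Differential Geom. 29 (1989).

\bibitem{Ti} Y. Tian, \emph{The Atiyah--Jones conjecture for classical groups and Bott periodicity}, J. Differential Geom. 44 (1996).

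\bibitem{Va} V. A. Vassiliev, \emph{Complements of discriminants of smooth maps: topology and applications}, Amer. Math. Soc., 1992.

\end{thebibliography}

\end{document}
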